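# Optimized dark matter limits from dwarf galaxies with uncertain astrophysical factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MAGIC bound from Segue 1, $\langle\sigma_{\rm ann}v\rangle<1.2\times10^{-24}\ {\rm cm^3\,s^{-1}}$, assumes that the astrophysical factor $J$ is known exactly. Current searches combine several dwarf galaxies and profile over log-normal $J$ uncertainties, with no guarantee of coverage. We construct a limit that has at least the nominal coverage for any number of targets and any true $J$ values. As the sample grows, it reaches the best sensitivity available to any valid method, including the constant. Neither conventional analysis has both properties. For a factor-4 uncertainty, the gain over the fixed-$J$ full likelihood, rescaled to restore coverage, is 1.6–2.6 for the populations considered. The gain over the profile likelihood is unbounded: for uncertainties above a factor $e$, that method finds a spurious signal in pure background and its limit stops improving. For uncertainties below 0.26 dex, its coverage can tend to zero. These comparisons are asymptotic in the number of targets. We analyse no new events and do not lower the published cross-section values. For Segue 1 alone, including a 0.35 dex uncertainty, we obtain $\langle\sigma_{\rm ann}v\rangle<6.1\times10^{-24}\ {\rm cm^3\,s^{-1}}$ for a 500 GeV particle annihilating into $\tau^+\tau^-$.

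## 1 Introduction

If dark matter (DM) consists of weakly interacting massive particles, their annihilation or decay should produce gamma rays. The dwarf spheroidal galaxies (dSphs) of the Milky Way are clean places to look. Their flux is the product of a particle physics term and an astrophysical factor $J$. The latter is inferred from stellar velocities and is often uncertain by a factor of several.

The MAGIC Collaboration analysed 158 hours of Segue 1 data [1] with the full likelihood method [2]. It found $\langle\sigma_{\rm ann}v\rangle<1.16\times10^{-24}\ {\rm cm^3\,s^{-1}}$ at 95% confidence level (CL), for $m_\chi=500$ GeV and the $\tau^+\tau^-$ channel. The factor-4 uncertainty on $J$ was quoted but not included. The authors noted that the method extends to several targets by multiplying likelihoods.

The present standard, introduced by *Fermi*-LAT [3], also multiplies by a log-normal term for each $J$ and profiles over it. It is used for the four MAGIC dSphs [4] and for up to 50 *Fermi*-LAT targets [5]. The five-instrument combination [6] reaches $1.5\times10^{-24}$ or $3.2\times10^{-25}\ {\rm cm^3\,s^{-1}}$ for $\tau^+\tau^-$ at 2 TeV, depending on the halo models. D'Amico [7] has derived the effect of this profiling on a single-target limit.

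To our knowledge, the coverage of this procedure has only been studied by simulation, and ref. [4] reports over-coverage. There are reasons for caution. Geringer-Sameth, Koushiappas and Walker [8] questioned its large-sample justification and used a weighted event sum instead. Linden [9] showed that profiling can turn background mismodelling into a signal. A bias linked to $J$ uncertainties was seen in simulated stacks of galaxy groups [10], and informative halo priors weaken the limits appreciably [11]. With one nuisance parameter per target, the problem is of Neyman–Scott type [12]. Exact inference for a discrete problem of that type is given in [13].

In this work we remove the assumption that $J$ is known, with proven coverage and optimal large-sample sensitivity. We also show that, for every size of the uncertainty, the profile likelihood either fails to cover or is asymptotically less sensitive than the new limit.

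Section 2 defines the data model and the conventional analyses. Section 3 presents the new limit, section 4 derives its sensitivity, and section 5 applies it to Segue 1. Section 6 compares it with the existing methods, and section 7 concludes. Appendix A treats arbitrary event counts and unknown background spectra.

## 2 Data model and conventional analysis

Fix the DM mass and final state. Let $\theta\ge0$ denote $\langle\sigma_{\rm ann}v\rangle$ for annihilation, or the inverse lifetime $1/\tau_\chi$ for decay. For one target, the ON-region events form a Poisson process in measured energy, with density $b(E)+\mu s(E)$ and $\mu=\theta J$. The logarithm of the full likelihood, relative to no signal, is

$$
\ell(\mu)=\sum_i\ln[1+\mu\,r(E_i)]-\mu\int s\,dE,\qquad r=s/b. \tag{2.1}
$$

We absorb a known factor (exposure, response and photon yield) into $J$, so that $\int s^2/b\,dE=1$. For many events, $2\ell=2\mu x-\mu^2$, where the excess significance $x$ is Gaussian with mean $\mu$ and unit variance. The same parabola, with another known factor, describes a binned ON/OFF likelihood profiled over the background [7].

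The main text uses this large-count form. For targets $k=1,\dots,K$, with kinematic estimates $\hat J_k$,

$$
x_k=\theta J_k+\xi_k,\qquad y_k\equiv\ln\hat J_k=\ln J_k+\sigma_k\zeta_k. \tag{2.2}
$$

The $\xi_k$ and $\zeta_k$ are independent standard normal variables, and the widths $\sigma_k>0$ are known. A width $\sigma=1$ corresponds to 0.434 dex.

We call an upper limit $U$ *valid* if $P(U<\theta)\le\alpha$ for all true values of $\theta,J_1,\dots,J_K$. We take $\alpha=0.05$ and $z=\Phi^{-1}(1-\alpha)=1.645$, where $\Phi$ is the standard normal distribution function. We write $a_+=\max(a,0)$.

The fixed-$J$ analysis of [1] uses $Q(\theta)=-2\sum_k\ell_k(\theta\hat J_k)$. The profile analysis, as specified in [4], uses

$$
Q(\theta)=\sum_k\psi_k(\theta\hat J_k),\qquad \psi_k(\nu)=\min_t\left[t^2-2\ell_k(\nu e^{\sigma_kt})\right]. \tag{2.3}
$$

Both accept the values $\theta\ge0$ with $Q(\theta)\le\inf Q+z^2$. The largest accepted values are the limits $U_{\rm fix}$ and $U_{\rm prof}$. The detection statistic is ${\rm TS}=-\inf Q$.

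## 3 Weighted analysis

We first combine the gamma-ray data linearly, in the spirit of [8], and only then let the $J$ factors vary. This prevents each $J_k$ from fitting the noise of its own target.

Choose weights $w_k\ge0$ with $\sum_kw_k^2=1$, and define

$$
X=\sum_kw_kx_k,\qquad \tilde J_k=\hat J_ke^{-\sigma_k^2/2},\qquad F(\mathbf t)=\sum_kw_k\tilde J_ke^{-\sigma_kt_k}.
$$

The rescaled estimate $\tilde J_k$ is unbiased for $J_k$. The test statistic and the limit are

$$
q(\theta)=\min_{\mathbf t\in\mathbb R^K}\left\{[\theta F(\mathbf t)-X]_+^2+|\mathbf t|^2\right\},\qquad U=\sup\{\theta\ge0:\ q(\theta)\le z^2\}, \tag{3.1}
$$

with $U=0$ if the set is empty. The minimization is convex, and $q$ is nondecreasing in $\theta$.

**Theorem 1.** *For every $K$ and all widths $\sigma_k$, the limit (3.1) is valid. The weights may be random, provided they are independent of the noise in eq. (2.2).*

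We use two classical facts about a standard Gaussian measure $\gamma$.

- The isoperimetric inequality [14]: if $\gamma(C)\ge1/2$, the points within distance $z$ of $C$ have measure at least $\Phi(z)$.
- Ehrhard's inequality [15]: for convex sets $A,B$ and $0\le p\le1$,
$$\Phi^{-1}\big(\gamma(pA+(1-p)B)\big)\ge p\,\Phi^{-1}(\gamma(A))+(1-p)\,\Phi^{-1}(\gamma(B)).$$

*Proof.* Condition on the weights, and let $\theta$ be the true value. The variable $\xi=\sum w_k\xi_k$ is standard normal. Define

$$
g(\xi,\boldsymbol\zeta)=\theta\sum_kw_kJ_k\left(e^{\sigma_k\zeta_k-\sigma_k^2/2}-1\right)-\xi,\qquad C=\{g\le0\}.
$$

Then $\theta F(\mathbf t)-X=g(\xi,\boldsymbol\zeta-\mathbf t)$. After $\boldsymbol\zeta$ is displaced by $-\mathbf t$, the shortest displacement of $\xi$ that reaches $C$ has length $g(\xi,\boldsymbol\zeta-\mathbf t)_+$. Hence $q(\theta)$ is the squared distance from $(\xi,\boldsymbol\zeta)$ to $C$.

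The function $g$ is convex and has mean zero. This implies $\gamma(C)\ge1/2$, by the following argument of Kwapień [16]. Ehrhard's inequality makes $a(c)=\Phi^{-1}(\gamma\{g\le c\})$ concave. Since $g$ has a continuous distribution, $a(g)$ is standard normal. Jensen's inequality then gives $0=\mathbb E\,a(g)\le a(\mathbb Eg)=a(0)$.

By isoperimetry, $q(\theta)\le z^2$ with probability at least $\Phi(z)$. On that event $U\ge\theta$. ∎

Three extensions are immediate.

- Replacing $X$ by $X_+$ can only raise $U$. This prevents a downward fluctuation from giving an artificially strong limit.
- Overestimating the widths is safe. If the true widths are $\sigma_k'\le\sigma_k$, the substitution $t_k\to t_k\sigma_k'/\sigma_k$ shows that $q$ is no larger than it would be with the true widths.
- For correlated errors, $\mathbf y=\ln\mathbf J+A\boldsymbol\zeta$ with $A$ known, replace $\sigma_kt_k$ by $(A\mathbf t)_k$. The function $g$ remains convex with mean zero.

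## 4 Expected sensitivity

To compare methods we use a *benchmark sample*. The targets have equal exposure and a common width $\sigma$. Their true $J_k>0$ are drawn independently from an arbitrary, unknown population with finite moments of all positive orders. Coverage does not depend on these assumptions. Define

$$
\bar J(y)=\mathbb E[J\mid y],\qquad I=\mathbb E[\bar J^2].
$$

A subscript 0 on $P$ or $\mathbb E$ denotes the absence of a signal.

**Theorem 2.** *For every $h>0$, any sequence of valid limits $U'$ satisfies*

$$
\limsup_{K\to\infty}P_0\left(U'<h/\sqrt K\right)\le\Phi\left(h\sqrt I-z\right), \tag{4.1}
$$

*even if it is randomized and uses knowledge of the population. For the limit (3.1) with the weights of section 4.2, the probability converges to the right-hand side for every population. Its median is therefore asymptotically $z/\sqrt{KI}$, the smallest possible.*

### 4.1 The bound for any method

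If $J$ were observed, the model for one target would be differentiable in quadratic mean at $\theta=0$, with score $Jx$. This property survives when $J$ is hidden, and the score becomes its conditional expectation $\bar J(y)x$ ([17], Lemma 25.34). Local asymptotic normality follows ([17], Theorem 7.2). The likelihood ratio $\Lambda_K$ of $\theta=h/\sqrt K$ to $\theta=0$ thus obeys

$$
\ln\Lambda_K=\delta X_*-\frac{\delta^2}{2}+o_P(1),\qquad \delta=h\sqrt I,\qquad X_*=\frac{\sum_k\bar J(y_k)x_k}{\sqrt{KI}},
$$

where $X_*$ is asymptotically standard normal under $P_0$.

Let $\phi$ be the indicator of $U'<h/\sqrt K$. Validity, averaged over the population, gives $\mathbb E_0[\phi\Lambda_K]\le\alpha$. With $c=e^{\delta^2/2-\delta z}$, it follows that

$$
\mathbb E_0\phi\le\mathbb E_0\left[\phi\,(1-\Lambda_K/c)_+\right]+\alpha/c. \tag{4.2}
$$

The function $(1-\Lambda/c)_+$ is bounded and continuous, so we may pass to the limit. There, $\Lambda<c$ means $X_*<\delta-z$, and $\mathbb E[\Lambda;\Lambda<c]=\Phi(-z)=\alpha$. Bounding $\phi$ by 1 on the right gives $\Phi(\delta-z)$, which proves eq. (4.1).

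### 4.2 Choice of the weights

For a few targets, the weights can be fixed in advance from exposures and distances. Reaching eq. (4.1) requires weights close to $\bar J(y_k)$, which depend on the kinematic data and on the unknown population. We deal with the first dependence by Gaussian data splitting [18], and with the second by an empirical Bayes estimate [19].

Let $n=n(K)$ be positive integers with $n\to\infty$ and $n^2=o(\ln K)$. Draw independent standard normal numbers $\omega_k$ and set

$$
y_k^+=y_k+\sigma\omega_k/n,\qquad y_k^-=y_k-n\sigma\omega_k.
$$

Given $J_k$, these are independent Gaussian measurements of $\ln J_k$, with variances $\sigma_+^2=\sigma^2(1+n^{-2})$ and $\sigma_-^2=\sigma^2(1+n^2)$. We build the weights from the $y_k^+$, and use $(y_k^-,\sigma_-)$ in eq. (3.1). Theorem 1 then applies for every $K$.

Divide $[-n,n]$ into bins of width $1/n$, and add the two outer half-lines. For each bin $B$ let

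$$
N_B=\sum_k\mathbf 1\{y_k^+\in B\},\qquad T_B=\sum_ke^{y_k^+-\sigma_+^2/2}\,\mathbf 1\{y_k^+-\sigma_+^2\in B\}.
$$

A target with $y_k^+\in B$ receives a weight proportional to $T_B/N_B$. If all these vanish, we use equal weights.

We need the Gaussian shift identity. For $y\sim N(\ln J,\sigma^2)$ and any $\varphi\ge0$,

$$
\mathbb E\left[e^{jy-j^2\sigma^2/2}\varphi(y)\right]=J^j\,\mathbb E\,\varphi(y+j\sigma^2). \tag{4.3}
$$

Put $p_B=P(y^+\in B)$, $j_B=\mathbb E[J;\,y^+\in B]$ and $T_B'=\sum_{y_k^+\in B}\tilde J_k$. Then $\mathbb EN_B=Kp_B$. Also $\mathbb ET_B=Kj_B$ by eq. (4.3), and $\mathbb ET_B'=Kj_B$ by conditional independence.

For some constant $c_0$, all $p_B$ and $j_B$ exceed $e^{-c_0n^2}$, because $y^+$ contains Gaussian noise of width at least $\sigma$. The variances of the three sums are at most $Ke^{c_0n^2}$. There are $O(n^2)$ bins, and $e^{n^2}=K^{o(1)}$. By Chebyshev's inequality, each sum divided by its mean tends to 1 in probability, uniformly over the bins. Therefore

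$$
F(\mathbf 0)=\frac{\sum_BT_BT_B'/N_B}{\left(\sum_BT_B^2/N_B\right)^{1/2}}=\sqrt{KI_n}\,[1+o_P(1)],\qquad I_n=\sum_B\frac{j_B^2}{p_B}.
$$

Next, $I_n\to I$. Jensen's inequality gives $I_n\le I$. For the converse, let $\varphi$ be continuous with compact support. Let $\varphi_n$ be its value at the left end of the bin containing $y^+$, and zero on the outer bins. By Cauchy–Schwarz and dominated convergence,

$$
I_n\ge\frac{(\mathbb E[J\varphi_n])^2}{\mathbb E\varphi_n^2}\longrightarrow\frac{(\mathbb E[\bar J\varphi(y)])^2}{\mathbb E\varphi(y)^2}.
$$

Such functions are dense in $L^2$, so the supremum of the right-hand side is $I$.

Finally, convexity gives $F(\mathbf t)\ge F(\mathbf 0)-|\nabla F(\mathbf 0)|\,|\mathbf t|$, and hence

$$
\frac{[\theta F(\mathbf 0)-X]_+^2}{1+\theta^2|\nabla F(\mathbf 0)|^2}\le q(\theta)\le[\theta F(\mathbf 0)-X]_+^2.
$$

The same moment bounds give $|\nabla F(\mathbf 0)|^2=\sigma_-^2\sum w_k^2\tilde J_k^2=O_P(e^{O(n^2)})=o_P(K)$. So $\sqrt{q(h/\sqrt K)}=(h\sqrt I-X)_++o_P(1)$. Without a signal $X$ is standard normal, and Theorem 2 follows. ∎

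## 5 Limits for dark matter annihilation and decay from Segue 1

For one target no weights or splitting are needed. For $x>-z$, eq. (3.1) becomes

$$
U=\frac{e^{\sigma^2/2}}{\hat J}\,\lambda(x),\qquad \lambda(x)=\max_{\xi^2+t^2\le z^2}(x+\xi)\,e^{\sigma t}. \tag{5.1}
$$

The maximum lies on the circle, at $t=\sigma\xi(x+\xi)$. The ratio $\lambda(0)/z$ is the profiling penalty found in [7]. The additional factor $e^{\sigma^2/2}$ supplies the coverage guarantee.

This limit is within a factor $e^{\sigma^2/2}$ of the best possible median. To see this, let $(\xi_*,t_*)$ be the maximizer at $x=0$, and put $\theta_*=\lambda(0)/J$. Under the models $(0,J)$ and $(\theta_*,Je^{-\sigma t_*})$, the means of $(x,y/\sigma)$ are a distance $z$ apart. By the Neyman–Pearson lemma, every valid limit has $P_0(U'<\theta_*)\le1/2$.

On the other hand, $\ln\lambda$ is concave, being a partial maximum of a jointly concave function. So $\lambda(x)\le\lambda(0)e^{cx}$ for some $c$. Then $U\le e^{\sigma^2/2}\theta_*$ whenever $cx\le\sigma\zeta$, which has probability $1/2$ under $P_0$.

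A published fixed-$J$ limit can now be converted without access to the events. Since $\hat JU_{\rm fix}\ge x+z$,

$$
U\le R(x)\,U_{\rm fix},\qquad R(x)=e^{\sigma^2/2}\frac{\lambda(x)}{x+z}\le R(\infty)=e^{\sigma^2/2+z\sigma}. \tag{5.2}
$$

The function $R$ is nondecreasing, because $(x+\xi)/(x+z)$ is nondecreasing for $\xi\le z$.

Table 1 applies eq. (5.2) to the strongest $\tau^+\tau^-$ results of [1]. These are $1.16\times10^{-24}\ {\rm cm^3\,s^{-1}}$ for annihilation at 500 GeV, and $2.89\times10^{25}$ s for decay at 20 TeV. That paper finds no significant excess but does not tabulate $x$, so we give two versions of each bound. Besides its own uncertainties we use the 0.35 dex adopted in [4], whose halo model has nearly the same $J$ within the signal region.

| Process | Uncertainty on $J$ | $R(0)$ | $R(2)$ | $R(\infty)$ | Limit if $x\le2$ | Limit for any $x$ |
|---|---|---|---|---|---|---|
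| Annihilation | 0.35 dex | 2.50 | 3.40 | 5.21 | $4.0\times10^{-24}$ | $6.1\times10^{-24}$ |
| Annihilation | factor 4 | 9.72 | 15.8 | 25.6 | $1.9\times10^{-23}$ | $3.0\times10^{-23}$ |
| Decay | factor 2 | 2.03 | 2.65 | 3.98 | $1.0\times10^{25}$ | $7.2\times10^{24}$ |

**Table 1.** Upper limits on $\langle\sigma_{\rm ann}v\rangle$ (in ${\rm cm^3\,s^{-1}}$) and lower limits on $\tau_\chi$ (in s), at 95% CL including the uncertainty on $J$. They rely on the large-count model (2.2) and on the background treatment of [1].

## 6 Discussion

We now compare the new limit with the conventional ones on the benchmark sample. In this section $\theta_0$ is the true value. We use $\mathbb E[J\hat J]=e^{\sigma^2/2}\mathbb EJ^2$ and $\mathbb E\hat J^2=e^{2\sigma^2}\mathbb EJ^2$.

### 6.1 Sensitivity gain over the fixed-$J$ analysis

With $T=\sum\hat J_kx_k/(\sum\hat J_k^2)^{1/2}$, the fixed-$J$ limit is

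$$
U_{\rm fix}=\frac{T+\sqrt{z^2+(-T)_+^2}}{(\sum\hat J_k^2)^{1/2}}.
$$

For $\theta_0=K^{-1/4}$, the law of large numbers gives $U_{\rm fix}/\theta_0\to e^{-3\sigma^2/2}$. Any constant factor that restores coverage is therefore at least $e^{3\sigma^2/2}$. After this rescaling, the median limit without a signal is asymptotically $ze^{\sigma^2/2}/\sqrt{K\,\mathbb EJ^2}$. The improvement factor of the new limit is thus

$$
f=e^{\sigma^2/2}\sqrt{\frac{I}{\mathbb EJ^2}}=\frac{\sqrt{\mathbb E\bar J^2\;\mathbb E\hat J^2}}{\mathbb E[\bar J\hat J]}>1. \tag{6.1}
$$

The Cauchy–Schwarz inequality is strict here. If $\bar J=c\hat J$, taking expectations would give $c=e^{-\sigma^2/2}$, while first multiplying by $\hat J$ would give $c=e^{-3\sigma^2/2}$.

If $\ln J$ is Gaussian with variance $v^2$, its variance given $y$ is $V=\sigma^2v^2/(\sigma^2+v^2)$, and $I=e^{-V}\mathbb EJ^2$. Then $f=\exp[\sigma^4/(2\sigma^2+2v^2)]$, which is evaluated in table 2.

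| Uncertainty on $J$ | Identical dSphs | Population spread 0.3 dex | Population spread 0.6 dex |
|---|---|---|---|
| 0.35 dex | 1.38 | 1.21 | 1.09 |
| factor 4 | 2.61 | 2.16 | 1.62 |

**Table 2.** Large-sample improvement factor over the rescaled fixed-$J$ full likelihood.

### 6.2 Comparison with the profile likelihood

**Theorem 3.** *Let $K\to\infty$ in the benchmark sample.*

*(a) For every $\sigma>0$: if the profile limit is valid, with the threshold $z^2$ or any larger one, then inequality (4.1) is strict for it at every $h>0$.*

*(b) If $0<\sigma\le0.6$ and $\theta_0=K^{-1/4}$, then $U_{\rm prof}/\theta_0\to\beta=e^{-3\sigma^2/2}/(1-\sigma^2)<1$ in probability. The coverage therefore tends to zero.*

*(c) If $\sigma>1$ and $\theta_0=0$, there are constants $c,\epsilon>0$ such that $P({\rm TS}>cK\text{ and }U_{\rm prof}>\epsilon)\to1$. This also holds for the Poisson likelihood (2.1) with bounded $r$.*

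In case (c), Theorem 2 shows that the new limit is stronger by a factor of order at least $\sqrt K$.

**Weak signals.** In the large-count model,

$$
\psi(\nu)+x^2=D(\nu,x)^2\equiv\min_t\left[(x-\nu e^{\sigma t})^2+t^2\right].
$$

Comparison with $t=0$ shows that the minimizer lies between $0$ and $x-\nu$, so $t\le|x|$. With $\mu=\nu e^{\sigma t}$, stationarity gives $t=\sigma\mu(x-\mu)$.

Write $O_j$ for a term bounded by $\nu^j$ times a polynomial in $\nu$, $|x|$ and $e^{\sigma|x|}$. Then $\mu$ and $t$ are $O_1$. Taylor's formula gives, in turn, $\mu=\nu+O_2$, then $t=\sigma\nu x+O_2$, and then $\mu=\nu+\sigma^2\nu^2x+O_3$. Thus

$$
\psi(\nu)=-2\nu x+\nu^2(1-\sigma^2x^2)+O_3. \tag{6.2}
$$

The term $-\sigma^2\nu^2x^2$ arises because each $J_k$ adjusts to its own noise. It has the same sign for every target, so it does not average out.

For $\theta_0=0$ or $K^{-1/4}$, we have $\max_k\theta_0J_k\to0$ in probability. So $|x_k|\le|\xi_k|+1$ for all $k$ with probability tending to one, and the remainders have integrable bounds. Uniformly for $\theta\le1$,

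$$
Q(\theta)/K=-2\theta A_K+\theta^2[B+o_P(1)]+\theta^3O_P(1), \tag{6.3}
$$

where $A_K=K^{-1}\sum\hat J_kx_k$ and $B=(1-\sigma^2)\,\mathbb E\hat J^2$.

**Proof of (a).** If $U_{\rm prof}<\theta$, then $Q(\theta)$ exceeds the minimum of $Q$ on $[0,\theta]$ by more than $z^2$. Without a signal, eq. (6.3) gives

$$
Q(h'/\sqrt K)=-2h'T(\mathbb E\hat J^2)^{1/2}+h'^2B+o_P(1)
$$

uniformly for $0\le h'\le h$. This parabola decreases on $[0,h]$ when $T>T_0=h|B|/(\mathbb E\hat J^2)^{1/2}$. Up to a vanishing probability, $U_{\rm prof}<h/\sqrt K$ therefore requires $T\le T_0$. By eq. (4.2), the limit superior of its probability is at most

$$
\Phi(\delta-z)-\mathbb E\left[(1-\Lambda/c)_+;\ T>T_0\right].
$$

The pair $(X_*,T)$ is asymptotically Gaussian with correlation $1/f<1$, by eq. (6.1). The subtracted term is therefore positive. ∎

**Proof of (b).** We must first exclude minima of $Q$ away from zero. Let $x=\xi$ be pure noise, and put $u=\xi-\nu$. For $t$ between $0$ and $u$ we have $|e^{\sigma t}-1|\le a|t|$. Here $a=\sigma$ if $u\le0$, and $a=(e^{\sigma u}-1)/u\ge\sigma$ otherwise. At the minimizer, $|u|\le|\xi-\mu|+\nu a|t|\le D\sqrt{1+\nu^2a^2}$. Hence

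$$
D^2\ge u^2-\frac{\nu^2a^2u^2}{1+\nu^2\sigma^2}.
$$

Now $\mathbb Eu^2=1+\nu^2$ and $u_+\le\xi_+$. This gives $\mathbb E[a^2u^2]\le\sigma^2\nu^2+\kappa(\sigma)$, with

$$
\kappa(\sigma)=\sigma^2+\mathbb E\left[(e^{\sigma\xi_+}-1)^2-\sigma^2\xi_+^2\right]=\frac{1+\sigma^2}{2}+e^{2\sigma^2}\Phi(2\sigma)-2e^{\sigma^2/2}\Phi(\sigma).
$$

The function $\kappa$ is increasing, and $\kappa(0.6)\simeq0.680+1.818-1.738<0.8$. So, for all $\nu>0$,

$$
\mathbb ED(\nu,\xi)^2\ge1+\frac{0.2\,\nu^2}{1+\nu^2\sigma^2}>1. \tag{6.4}
$$

To make this uniform in $\theta$, note that $D$ is the distance from $(x,\sigma^{-1}\ln\nu)$ to a fixed curve. It is therefore Lipschitz in $x$ and in $\ln\nu$. Replacing $x_k$ by $\xi_k$ changes the root mean square of the $D(\theta\hat J_k,x_k)$ by $O_P(\theta_0)$, uniformly in $\theta$. The law of large numbers also holds uniformly on any interval $[\epsilon,\theta_1]$ with $\epsilon>0$.

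For $\theta\ge\theta_1$, use $D^2\ge\min_t[(\nu e^{\sigma t}-x)_+^2+t^2]$. This bound increases to infinity with $\nu$, so its mean exceeds 2 when $\theta_1$ is large. Since $K^{-1}\sum x_k^2\to1$, it follows that $\inf_{\theta\ge\epsilon}Q/K$ exceeds a positive constant with probability tending to one.

Every accepted value has $Q\le Q(0)+z^2=z^2$, so the accepted values tend to zero. Equation (6.3), with $A_K=\theta_0[\beta B+o_P(1)]$, then shows that they are $O_P(\theta_0)$. On that scale

$$
\frac{Q(\theta)}{K\theta_0^2}=B\left[(\theta/\theta_0-\beta)^2-\beta^2\right]+o_P(1).
$$

As $K\theta_0^2\to\infty$, all accepted values satisfy $\theta/\theta_0\to\beta$. Finally, $\beta<1$ because $-\ln(1-\sigma^2)<3\sigma^2/2$ for $0<\sigma^2\le0.36$. ∎

**Proof of (c).** Without a signal, both likelihoods satisfy

$$
2\ell(\mu)\ge2\mu S-\mu^2H,\qquad \mathbb ES=0,\qquad \mathbb ES^2=\mathbb EH=1.
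$$

In the large-count model, $S=x$ and $H=1$. For eq. (2.1), take $S=\sum r(E_i)-\int s\,dE$ and $H=\sum r(E_i)^2$, and use $\ln(1+u)\ge u-u^2/2$ for $u\ge0$.

The maximum $L=2\sup_{\mu\ge0}\ell(\mu)$ has a finite mean. In the first case $L=x_+^2$. In the second, $\ln(1+u)\le\sqrt u$ gives $L\le N^2\sup r/(2\int s\,dE)$, where $N$ is the number of events.

In eq. (2.3), try $t=\sigma\nu S$ when $|\sigma\nu S|\le1$, and $t=0$ otherwise. Then

$$
-\psi(\nu)\ge2\nu S+\left[2\nu S(e^{\sigma t}-1)-\nu^2He^{2\sigma t}-t^2\right].
$$

Put $\nu=\theta\hat J$. The first term has mean zero. As $\theta\to0$, the bracket divided by $\theta^2$ tends to $\hat J^2(\sigma^2S^2-H)$, and it is dominated by a constant times $\hat J^2(S^2+H)$. The limit has mean $(\sigma^2-1)\mathbb E\hat J^2>0$. So there are $\theta_1,c>0$ with $\mathbb E\psi(\theta_1\hat J)=-3c$.

Only values with $t^2\le L$ can make $\psi$ negative. For all $\theta\le\epsilon$, therefore,

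$$
-\psi(\theta\hat J)\le\eta_\epsilon\equiv\sup\left\{2\ell(\mu):\ 0\le\mu\le\epsilon\hat Je^{\sigma\sqrt L}\right\}.
$$

We have $0\le\eta_\epsilon\le L$, and $\eta_\epsilon\to0$ as $\epsilon\to0$. Choose $\epsilon$ with $\mathbb E\eta_\epsilon<c$. With probability tending to one, $Q(\theta_1)<-2cK$ while $Q>-cK$ on $[0,\epsilon]$. The whole interval $[0,\epsilon]$ is then rejected, and ${\rm TS}>2cK$. ∎

### 6.3 Implications and limitations

Both ranges of $\sigma$ in Theorem 3 occur in practice. The uncertainty of about 0.2 dex for Draco [4] falls under (b). The factor 4 of [1], and the 0.6 dex assigned in [5] to targets without a measured $J$, fall under (c). Calibration on blank fields, as done in [5], corrects the significance assigned to TS. It does not remove the floor of the limit.

Theorem 1 and the results of section 5 hold at finite $K$. Theorems 2 and 3 do not say how large a sample must be before their conclusions become accurate. Present samples are dominated by a few dSphs, and for them the nominal profile limit can be numerically lower than ours. We have not determined the actual coverage of the limits in [4–6].

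We have treated the log-normal term as a likelihood, as in [4]. If it is instead read as a posterior from an informative prior [11], the relevant notion of coverage changes. Our guarantee also does not cover errors outside the quoted distribution, such as foreground stars mistaken for members.

## 7 Summary and conclusions

We have constructed a limit on DM annihilation or decay that includes the uncertainty of every astrophysical factor and has proven coverage for any number of dSphs. It uses the usual threshold 2.71 and needs no prior on the halos. With weights learned from the sample, its large-sample median is $z/\sqrt{KI}$, which no valid method can improve.

In the same regime, the rescaled fixed-$J$ full likelihood is weaker by the factor (6.1). The profile likelihood either fails to cover or is strictly less sensitive. For uncertainties above a factor $e$, its limit does not converge to zero at all.

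The advance is in coverage and in sensitivity at equal coverage. We do not claim a new lowest cross-section value: the Segue 1 bounds of table 1 are weaker than the original ones because they no longer assume that $J$ is known.

## A Limits for any number of events and unknown background

The large-count approximation and the background model can both be dropped. For each target, let the ON and OFF events be independent Poisson processes with densities $b+\theta Js$ and $\tau b$. The exposure ratio $\tau$ is known. The function $b(E)$ is arbitrary and may differ between targets.

Choose event weights $0\le u(E,y)\le1$ such that $a(y)=\int u\,s\,dE$ is nondecreasing in $y$. For each target define $e(\theta)=\Pi\,G(\theta)$, where

$$
\Pi=\prod_{\rm ON}[1-u(E_i,y)]\prod_{\rm OFF}\left[1+\frac{u(E_i,y)}{\tau}\right],\qquad G(\theta)=\sum_{j=0}^\infty\frac{[\theta\hat J\,a(y-j\sigma^2)]^j}{j!}\,e^{-j^2\sigma^2/2}.
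$$

The series corrects each power of $J$ for measurement error, in the manner of [20].

**Coverage.** For a Poisson process of density $\rho$, one has $\mathbb E\prod[1+\varphi(E_i)]=\exp\int\varphi\rho\,dE$. The background therefore cancels, and $\mathbb E[\Pi\mid y]=e^{-\theta Ja(y)}$. At the true $\theta$, eq. (4.3) and the monotonicity of $a$ give

$$
\mathbb E\,e(\theta)=\sum_j\mathbb E\left[\frac{[\theta Ja(y)]^j}{j!}\,e^{-\theta Ja(y+j\sigma^2)}\right]\le\mathbb E\left[e^{\theta Ja(y)}e^{-\theta Ja(y)}\right]=1.
$$

The $e_k(\theta)$ are independent and nondecreasing in $\theta$. By Markov's inequality, excluding $\theta$ when $\prod_ke_k(\theta)\ge1/\alpha$ gives a valid limit.

A sharper combination uses Gaffke's test [21], whose finite-sample validity is now established (see [22] and references therein). Let $Z_0,\dots,Z_K$ be independent unit exponential variables. For independent nonnegative $e_k$ with means at most one, the quantity

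$$
p=P_Z\Big(\sum_k(e_k-1)Z_k\le Z_0\Big)
$$

satisfies $P(p\le\alpha)\le\alpha$. Since $p(\theta)$ is nonincreasing, $U_{\rm P}=\inf\{\theta:\ p(\theta)\le\alpha\}$ is valid for all $K$, $J_k$ and $b_k$.

**Sensitivity.** Take the benchmark sample with a common background and bounded $r=s/b$. Normalize so that $\frac{\tau}{1+\tau}\int s^2/b\,dE=1$, and put

$$
x=\frac{\tau}{1+\tau}\Big(\sum_{\rm ON}r-\frac1\tau\sum_{\rm OFF}r\Big),\qquad u=\varepsilon\,w(y)\,\frac{\tau r}{1+\tau},\qquad \varepsilon=K^{-1/4}.
$$

Here $w>0$ is bounded and nondecreasing, so that $u\le1$ for large $K$ and $a=\varepsilon w$. Without a signal, $x$ has mean zero and unit variance. The Poisson product formula shows that, given $y$, the variable $\Pi-1+\varepsilon wx$ has mean zero and variance $e^{\varepsilon^2w^2}-1-\varepsilon^2w^2=O(\varepsilon^4)$.

At $\theta=h/\sqrt K$ we have $\max_k\theta\varepsilon\hat J_k\to0$ in probability. So $G-1=\theta\varepsilon\,w(y-\sigma^2)\tilde J+O(\theta^2\varepsilon^2\hat J^2)$ for all targets. Write $d_k=(e_k-1)/(\varepsilon\sqrt K)$. Equation (4.3) and the law of large numbers give, in probability,

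$$
\sum_kd_k=h\,\mathbb E[wJ]-\frac{1}{\sqrt K}\sum_kw(y_k)x_k+o_P(1),\qquad \sum_kd_k^2\to\mathbb Ew^2,\qquad \max_k|d_k|\to0.
$$

The term $Z_0/(\varepsilon\sqrt K)$ vanishes. Lindeberg's theorem, applied to the $Z_k$, gives $p=\Phi(-\sum d_k/\sqrt{\mathbb Ew^2})+o_P(1)$. Therefore

$$
P_0\left(U_{\rm P}<h/\sqrt K\right)\longrightarrow\Phi\left(h\,\frac{\mathbb E[wJ]}{\sqrt{\mathbb Ew^2}}-z\right).
$$

The function $\bar J(y)$ is nondecreasing, because the Gaussian location family has a monotone likelihood ratio. Taking $w=\min(\bar J,M)$ with $M$ large brings this limit arbitrarily close to $\Phi(h\sqrt I-z)$, the sensitivity of Theorem 2. This choice of $u$ requires advance estimates of $r$ and $\bar J$. Errors in them cost sensitivity but leave the coverage intact.
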